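\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\mathbin{\square}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Mutation classes with derived equivalent Jacobian algebras]
{Mutation classes of quivers with potentials whose Jacobian algebras
are all derived equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the exchange matrix of a non-degenerate quiver with potential
and $C$ the Cartan matrix of its Jacobian algebra, assumed to be
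finite-dimensional. We show that if $B(C^T-C)$ is a scalar matrix, then
all the Jacobian algebras in the mutation class are derived equivalent.

For connected quivers of finite mutation type we prove the converse and
list the classes that occur. The list does not depend on the potential.
This extends a theorem of Ladkani on unpunctured surfaces to all marked
surfaces and all exceptional quivers.

We also construct infinitely many classes of infinite mutation type whose
Jacobian algebras are finite-dimensional and all derived equivalent.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

Reflecting an acyclic quiver at a sink or a source does not change the
derived category of its path algebra. The mutation of quivers with
potentials (QP) of Derksen, Weyman and Zelevinsky~\cite{DWZ} extends
reflection to arbitrary vertices. It preserves the derived category of the
Ginzburg dg algebra~\cite{KY}, but usually not that of the Jacobian
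algebra $\cP(Q,W)$. Ladkani~\cite{L11} asked for the mutation classes in
which the latter is preserved too, and considered the following
properties of a class.
\begin{enumerate}
\item[$(\delta_1)$] Its Jacobian algebras are finite-dimensional.
\item[$(\delta_2)$] Its Jacobian algebras are pairwise derived equivalent.
\item[$(\delta_3)$] Every mutation in it is good, and the two algebra
mutations at a vertex are isomorphic whenever both are defined.
\item[$(\delta_4)$] Only finitely many quivers occur in it.
\end{enumerate}
To explain $(\delta_3)$, let $P_i$ be the indecomposable projectives over
$\gL=\cP(Q,W)$, with the convention that an arrow $i\to j$ induces a map
$P_i\to P_j$. For a vertex $k$ put
\[
R^-=\Bigl(P_k\to\bigoplus_{k\to j}P_j\Bigr)\oplus\bigoplus_{i\ne k}P_i,
\qquad
R^+=\Bigl(\bigoplus_{j\to k}P_j\to P_k\Bigr)\oplus\bigoplus_{i\ne k}P_i,
\]
with all terms other than $P_k$ in degree $0$. The \emph{algebra mutation}
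$\End R^\pm$ is said to be defined if $R^\pm$ is a tilting complex. The
mutation at $k$ is \emph{good} if some algebra mutation at $k$ is defined
and isomorphic to $\cP(\mu_k(Q,W))$. Thus $(\delta_3)$ implies $(\delta_2)$.

The main theorem of~\cite{L11} concerns unpunctured surfaces with their
standard potentials. Apart from the square and the pentagon, $(\delta_2)$
holds exactly for the classes $\cQ_{g,b}$ of surfaces of genus $g$ with
$b\ge1$ boundary components, each carrying one marked point. The same
paper treats ten of the eleven exceptional finite mutation classes for
chosen potentials, partly by computer. Later, Ladkani proved $(\delta_1)$
and $(\delta_2)$ for closed surfaces with the potentials of
Labardini-Fragoso~\cite{L12,L16}. He also found non-degenerate potentials
on the eleventh quiver $X_7$ with finite-dimensional Jacobian algebras,
one of which is symmetric in characteristic $\ne2$ by work of Shkerat;
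see~\cite{L23}. For mutations of self-injective QPs see~\cite{Miz}.
Once-punctured discs were studied in~\cite{BHL}.

We give a single criterion that accounts for all the positive cases, use
it to complete the classification under $(\delta_4)$, and show that it
also applies without $(\delta_4)$.

Throughout, the ground field is algebraically closed and Jacobian algebras
are completed. Quivers have no loops or $2$-cycles. We call a QP
\emph{Jacobi-finite} if its Jacobian algebra is finite-dimensional; this
is invariant under mutation~\cite{DWZ}.

\subsection{A numerical criterion}

Let $B=(b_{ij})$, where $b_{ij}$ is the number of arrows $i\to j$ minus
the number of arrows $j\to i$. Let $C$ be the Cartan matrix of $\gL$, so
that $C_{ij}$ is the dimension of the span in $\gL$ of the paths from $i$
to $j$. For an integer $d$, consider the condition
\begin{equation}\tag{$\ast_d$}
B\,(C^T-C)=d\cdot I .
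\end{equation}

\begin{theorem}\label{t:crit}
If a non-degenerate Jacobi-finite QP satisfies $(\ast_d)$, then so does
every QP in its mutation class, and the class has the properties
$(\delta_2)$ and $(\delta_3)$.
\end{theorem}

\subsection{Finite mutation classes}

For these classes the criterion is also necessary. The potential in the
next theorem is arbitrary. This matters because a quiver of finite
mutation type can carry inequivalent non-degenerate potentials, even a
tame one and a wild one~\cite{GLS}.

\begin{theorem}\label{t:finite}
Let $Q$ be a connected quiver of finite mutation type and $W$ any
non-degenerate Jacobi-finite potential on $Q$. The following are
equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $(Q,W)$ satisfies $(\ast_d)$ for some $d$.
\item The mutation class of $(Q,W)$ satisfies $(\delta_3)$.
\item The mutation class of $(Q,W)$ satisfies $(\delta_2)$.
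\item All Jacobian algebras in the class have the same Cartan determinant.
\item $Q$ is mutation equivalent to a quiver in Table~\ref{tab:list}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|c|}
\hline
Quiver & $d$\\
\hline
$A_1$; $X_7$; closed surfaces with any number of punctures & $0$\\
$E_6^{(1,1)}$ & $2$\\
$X_6$; the classes $\cQ_{g,b}$ with $b\ge1$ and $(g,b)\ne(0,1)$ & $4$\\
two vertices joined by $r\ge1$ arrows & $r^2$\\
\hline
\end{tabular}
\medskip
\caption{The finite mutation classes satisfying $(\delta_2)$.}
\label{tab:list}
\end{table}

In terms of surfaces, the result reads as follows.

\begin{cor}
Let $(S,M)$ be a marked surface in the sense of~\cite{FST}, possibly
punctured and possibly closed. Take any non-degenerate Jacobi-finite
potential on the quiver of a triangulation. Its mutation class satisfies
$(\delta_2)$ if and only if one of the following holds:
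\begin{itemize}
\item $S$ is closed;
\item there are no punctures, and each boundary component has exactly one
marked point;
\item $(S,M)$ is an unpunctured square, an unpunctured pentagon or a
once-punctured digon.
\end{itemize}
\end{cor}

\subsection{Infinite mutation classes}

Our last result shows that $(\delta_1)$--$(\delta_3)$ do not imply
$(\delta_4)$. It uses the square product $\Delta\sq\Delta'$ of two
bipartite graphs, recalled in Section~\ref{s:quivers}.

\begin{theorem}\label{t:inf}
Let $\Delta$ be a Dynkin diagram of type $D_{2m}$ $(m\ge2)$, $E_7$ or
$E_8$, with Coxeter number $2\ell$. In each of the following cases, every
non-degenerate potential on $\Delta\sq\Delta'$ is Jacobi-finite and
satisfies $(\ast_d)$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\Delta'=\Delta$ and $d=0$.
\item $\Delta'=A_{\ell-1}$ and $d=2$.
\item $\Delta=D_6$, $\Delta'=E_8$ and $d=3$.
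\item $\Delta'$ has two vertices joined by $r\ge2$ edges, and
$d=(\rho^\ell+\rho^{-\ell})^2$, where $\rho+\rho^{-1}=r$.
\end{enumerate}
Hence these classes satisfy $(\delta_1)$, $(\delta_2)$ and $(\delta_3)$.
All of them contain infinitely many quivers, except that of
$D_4\sq A_2$, which is the class of $E_6^{(1,1)}$.
\end{theorem}

Non-degenerate potentials exist over any uncountable field~\cite{DWZ}.
Case (iv) with $\Delta=D_4$ gives examples with eight vertices.

One question is left open. We do not know whether $(\delta_2)$ implies
$(\ast_d)$ for some $d$ when the quiver is connected and of infinite
mutation type.

\section{On the proofs}

In this section all QPs are non-degenerate and Jacobi-finite.

\subsection{Good mutations for arbitrary Jacobian algebras}

The cluster category of $(Q,W)$ is Hom-finite and $2$-Calabi-Yau. It has a
cluster-tilting object $T=\bigoplus_iT_i$ with endomorphism algebra $\gL$,
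and iterated mutations of $T$ realize those of $(Q,W)$ \cite{Am,KY}. Write
$\Sigma$ for the suspension and $h(X,Y)=\dim\Hom(X,Y)$. Then
$C_{ij}=h(T_i,T_j)$ and $h(X,\Sigma^2Y)=h(Y,X)$.

Fix a vertex $k$. Let $T'$ be the mutation of $T$ at $k$, with new summand
$T_k^*$, algebra $\gL'$ and matrices $B'$, $C'$. Put $[a]_+=\max(a,0)$.
For a sign $s=\pm1$ let $U_s=\bigoplus_iT_i^{[sb_{ik}]_+}$. The exchange
triangles are
\[
T_k\to U_-\to T_k^*\to\Sigma T_k,\qquad
T_k^*\to U_+\to T_k\to\Sigma T_k^* .
\]
Let $E_s$ be the matrix that fixes the basis vectors $e_i$ for $i\ne k$
and sends $e_k$ to $-e_k+\sum_i[sb_{ik}]_+e_i$. Then $E_s^2=I$ and
$B'=E_sBE_s^T$.

Each object $Z$ lies in a triangle $Z_1\to Z_0\to Z\to\Sigma Z_1$ with
$Z_0,Z_1\in\operatorname{add}T$. Its \emph{index} is
$\ind_TZ=[Z_0]-[Z_1]\in\bZ^n$, where $n$ is the number of vertices. Denote
the $k$-th coordinate of the index by $\kappa(Z)$. For rigid $Z$, Dehy and
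Keller~\cite[\S\S2--3]{DK} proved the following.
\begin{enumerate}
\item[(I1)] $Z$ is determined by its index. In a minimal triangle, $Z_0$
and $Z_1$ have no common summand. Hence the indices of the summands of $Z$
are \emph{sign-coherent}: no coordinate takes both signs.
\item[(I2)] $\ind_{T'}Z=E_s\ind_TZ$ whenever $s\kappa(Z)\ge0$.
\end{enumerate}

Let $Z$ be rigid. The cokernel of $\Hom(U_-,Z)\to\Hom(T_k,Z)$ is the part
at $k$ of the top of the module $\Hom(T,Z)$. By (I1) it has dimension
$[\kappa(Z)]_+$. Applying this to $T'$ and using (I2), we see that the
cokernel of $\Hom(U_+,Z)\to\Hom(T_k^*,Z)$ has dimension $[-\kappa(Z)]_+$.
The long exact sequences of the exchange triangles now give, for either
sign $s$,
\begin{align}
h(T_k^*,Z)&=h(U_s,Z)-h(T_k,Z)+[-s\kappa(Z)]_++[-s\kappa(\Sigma^{-1}Z)]_+,
\label{e:left}\\
h(Z,T_k^*)&=h(Z,U_s)-h(Z,T_k)+[-s\kappa(\Sigma^2Z)]_++[-s\kappa(\Sigma Z)]_+.
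\label{e:right}
\end{align}
The second formula is the first one applied to $\Sigma^2Z$. Comparing the
two signs in~\eqref{e:left}, we obtain
\begin{equation}\label{e:diff}
h(U_+,Z)-h(U_-,Z)=\kappa(Z)+\kappa(\Sigma^{-1}Z).
\end{equation}
These are versions of Palu's formula relating index and coindex~\cite{Pa}
and of the recursion for $f$-vectors; see~\cite{FG}.

\begin{lemma}\label{l:Phi}
Let $\Phi$ be the matrix with columns $\ind_T\Sigma^2T_a$. Then
\[
\Phi=I-BC^T,\qquad \Phi^{-1}=I+BC,\qquad \Phi B\Phi^T=B,
\]
and the columns of $-\Phi^{-1}$ are the vectors $\ind_T\Sigma^{-1}T_a$.
In particular, $(\ast_d)$ is equivalent to $\Phi+\Phi^{-1}=(2-d)I$.
\end{lemma}

\begin{proof}
Put $x=CBe_k$ and $y=C^TBe_k$. Taking $Z=\Sigma^2T_a$ and $Z=T_a$
in~\eqref{e:diff} gives
\begin{equation}\label{e:xy}
\kappa(\Sigma^2T_a)=x_a+\delta_{ak},\qquad
\kappa(\Sigma^{-1}T_a)=y_a-\delta_{ak}.
\end{equation}
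Since $k$ is arbitrary, $\Phi=I-BC^T$ and the indices of the
$\Sigma^{-1}T_a$ are the columns of $-I-BC$.

As $\Hom(T,\Sigma T)=0$, the functor $\Hom(T,-)$ turns the triangle
$Z_1\to Z_0\to\Sigma^2T_a$ into a short exact sequence. Hence $C\Phi=C^T$,
that is, $C-C^T=CBC^T$. It follows that $(I+BC)(I-BC^T)=I$. Finally,
$\Phi B=B(I-C^TB)=B(\Phi^{-1})^T$.
\end{proof}

With $x$ and $y$ as in this proof, call the vertex $k$ \emph{balanced} if
$x_ay_b\ge0$ for all $a,b\ne k$. Let $C^{\hat k}$ be the matrix $C$ without
its $k$-th row and column. Part (a) below is a numerical form of Ladkani's
test for good mutations~\cite[\S5]{L10}, which builds on~\cite{HX}.

\begin{prop}\label{p:mut}
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $k$ is balanced, then $C'=E_s^TCE_s$ for some sign $s$. Moreover,
at least one algebra mutation at $k$ is defined, and each defined one is
isomorphic to $\gL'$.
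\item If $k$ is not balanced, then $\det C'-\det C=\pm\det C^{\hat k}$.
\end{enumerate}
\end{prop}

\begin{proof}
By sign-coherence there are signs $\xi$ and $\eta$ such that
$\xi\kappa\ge0$ on the summands of $\Sigma^2T$ and $\eta\kappa\ge0$ on the
summands of $\Sigma^{-1}T'$. Formula~\eqref{e:right} with $s=\xi$ gives
\begin{equation}\label{e:col}
h(T_a,T_k^*)=e_a^TCE_\xi e_k+[\xi]_+\delta_{ak}.
\end{equation}
Since $\kappa(T_k^*)=-1$, formula~\eqref{e:left} with $s=\eta$ gives
\begin{align*}
h(T_k^*,T_a)&=(E_\eta e_k)^TCe_a\qquad(a\ne k),\\
h(T_k^*,T_k^*)&=h(U_\eta,T_k^*)-h(T_k,T_k^*)+[\eta]_+ .
\end{align*}
Together these say that
\begin{equation}\label{e:Cartan}
C'=E_\eta^TCE_\xi+\tfrac12(\eta-\xi)\,e_ke_k^T .
\end{equation}

We claim that $k$ is balanced exactly when $\xi=\eta$. The $k$-th rows of
$\Phi$ and $\Phi^{-1}$ are $(e_k+x)^T$ and $(e_k-y)^T$. If one of them is
a multiple of $e_k^T$, then so is the other; call $k$ \emph{neutral} in
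this case. If $k$ is not neutral, then by~\eqref{e:xy} $\xi$ and $\eta$ are
the signs of the non-zero $x_a$ and $y_a$ with $a\ne k$, and the claim
follows. If $k$ is neutral, it is balanced. Both rows then equal
$\xi e_k^T$, because both matrices are integral. By~\eqref{e:diff}
and~\eqref{e:col},
\[
\kappa(\Sigma^{-1}T_k^*)=y^TE_\xi e_k+1=1-y_k=\xi,
\]
so $\eta=\xi$. This proves the claim.

Part (b) and the first assertion of (a) now follow from~\eqref{e:Cartan},
since $\det E_s=-1$. We also note that for neutral $k$ we have
$x=-y\in\bZ e_k$, and so
\begin{equation}\label{e:neutral}
E_+^TCE_+-E_-^TCE_-=e_ky^TE_++E_-^Txe_k^T=0 .
\end{equation}

The complexes $R^\pm$ are silting~\cite{AI}. Thus $R^-$ is tilting if and
only if the maps $\Hom(T_a,T_k)\to\Hom(T_a,U_-)$ are injective for all
$a\ne k$. Likewise $R^+$ is tilting if and only if the maps
$\Hom(T_k,T_a)\to\Hom(U_+,T_a)$ are. By the description of the cokernels
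preceding~\eqref{e:left}, these maps have kernels of dimensions $[x_a]_+$
and $[-y_a]_+$ respectively. Suppose that $k$ is balanced. Then $R^\xi$ is
tilting, and $R^{-\xi}$ is tilting only if $k$ is neutral. In view
of~\eqref{e:neutral}, $C'=E_s^TCE_s$ whenever $R^s$ is tilting. In that
case $\dim\End R^s$ is computed by the Euler form. It is the sum of the
entries of $E_s^TCE_s$, and hence equals $\dim\gL'$.

It remains to find a surjection $\gL'\to\End R^s$. Let $\Gamma$ be the
Ginzburg dg algebra of $(Q,W)$, so that $H^0\Gamma=\gL$.
By~\cite[Theorem~3.2]{KY}, $\gL'$ is the endomorphism algebra of the
two-term complex $X$ over $\Gamma$ given by the same formula as $R^s$.
Shift $X$ so that it lies in degrees $-1$ and $0$. The cone of
$X\to X\otimes^{L}_\Gamma\gL$ has cohomology only in degrees $\le-2$, so
it receives no non-zero map from $X$. Therefore the algebra map
$\End_\Gamma X\to\End_\gL(X\otimes^L_\Gamma\gL)=\End R^s$ is onto.
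\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Transposing $(\ast_d)$ gives $(C^T-C)B=dI$, so $y-x=de_k$ for every vertex
$k$. The numbers $x_a$ with $a\ne k$ are sign-coherent by~\eqref{e:xy},
hence $k$ is balanced. By Proposition~\ref{p:mut}(a) the mutation at $k$
has the properties required in $(\delta_3)$, and
\[
B'(C'^T-C')=E_sBE_s^T\cdot E_s^T(C^T-C)E_s=dE_s^2=dI .
\]
The theorem follows by induction on the number of mutations.
\end{proof}

A \emph{reddening sequence} is a sequence of mutations along which the
rule (I2) transforms the vectors $-e_1,\dots,-e_n$ into $e_1,\dots,e_n$,
in some order. By Mills~\cite{Mi}, every connected quiver of finite
mutation type has one, except for those of once-punctured closed surfaces
and those in the class of $X_7$.

\begin{lemma}\label{l:indep}
If $Q$ has a reddening sequence, then the Cartan matrices in the mutation
class of $(Q,W)$ do not depend on $W$.
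\end{lemma}

\begin{proof}
By (I1) the sequence leads from $T$ to $\Sigma T$, and hence also from
$\Sigma^{-1}T$ to $T$. We have $\Hom(\Sigma^{-1}T,T_a)=0$. The indices of
$T_a$ and $\Sigma^{-1}T_a$ with respect to $\Sigma^{-1}T$ are $-e_a$ and
$e_a$. From these initial values, (I2) and~\eqref{e:left} compute
$h(-,T_a)$ on each object met along the sequence, using only the quivers.
The last step gives $C$. Since $\Sigma$ commutes with mutation, every
other member of the class also has a reddening sequence.
\end{proof}

\subsection{A necessary condition for derived equivalence}

\begin{lemma}\label{l:source}
Suppose that $Q$ has arrows $i\to k\to j$, where $i$ is a source and $j$
is a sink. Let $C_0$ be the matrix $C$ without the rows and columns
$i,k,j$. Then mutation at $k$ changes the Cartan determinant by
$\pm\det C_0$.
\end{lemma}

\begin{proof}
Column $i$ of $C$ is $e_i$ and row $j$ is $e_j^T$. Hence
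$\det C^{\hat k}=\det C_0$, and $y_i=b_{ik}>0>b_{jk}=x_j$. Apply
Proposition~\ref{p:mut}(b).
\end{proof}

\begin{prop}\label{p:nec}
Let $Q$ arise from a marked surface not listed in the Corollary, or be
one of $E_6$, $E_7$, $E_8$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$,
$E_7^{(1,1)}$, $E_8^{(1,1)}$. Then the Cartan determinant is not constant
on the mutation class of $(Q,W)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:indep} we may choose the potential. Recall that rigid
potentials are non-degenerate~\cite{DWZ}, and that the potentials of
Labardini-Fragoso on surfaces with boundary are rigid and
Jacobi-finite~\cite{LF}.

If $Q$ is a tree with at least three vertices, reflections lead to an
orientation to which Lemma~\ref{l:source} applies, and $\det C_0=1$. This
covers the first six exceptional quivers and the unpunctured discs with at
least six marked points. For $E_7^{(1,1)}$ and $E_8^{(1,1)}$, the
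determinants $4$ and $8$ both occur for the potentials
of~\cite[\S2.4]{L11}. These potentials are rigid, since their relations
annihilate every path that starts with one of the two parallel arrows and
returns to its origin. For the remaining unpunctured surfaces, the proofs
of~\cite[Propositions~2.3 and~2.5]{L11} exhibit a flip that changes the
determinant by a factor of $2$.

Now let $(S,M)$ have both boundary and punctures. Choose an arc $k$ that
bounds, together with a boundary segment, a once-punctured digon. Join the
puncture to the two corners of the digon. The two new arcs form a source
$i$ and a sink $j$ with $i\to k\to j$. Let $S_0$ be the rest of the
surface, with $k$ as a boundary segment. If $S_0$ is a once-punctured
monogon, then the quiver is acyclic, and Lemma~\ref{l:source} applies with
$C_0=(1)$.

Otherwise, triangulate $S_0$ so that each of its punctures lies inside a
self-folded triangle. The potential is then a linear combination of the
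$3$-cycles given by the triangles, and does not involve $i$ or $j$. Every
path of length two through $k$ between arcs of $S_0$ is, up to a scalar, a
cyclic derivative of the potential, so it vanishes. Hence $C_0$ is the
Cartan matrix of the Jacobian algebra of $S_0$ (it is empty if $S_0$ is a
triangle).

That algebra is skewed-gentle~\cite{GLS,QZ}. In its underlying gentle
algebra, the oriented cycles with full zero relations are the $3$-cycles
of the triangles. A skewed-gentle algebra has the same Cartan determinant
as its underlying gentle algebra. For a gentle algebra whose $t$ cycles
with full zero relations all have odd length, this determinant is
$2^t$ \cite{BH}. So $\det C_0\ne0$, and Lemma~\ref{l:source} completes the
proof.
\end{proof}

\subsection{Sufficiency for marked surfaces}

\begin{prop}\label{p:Qgb}
Every QP with quiver in $\cQ_{g,b}$ satisfies $(\ast_4)$.
\end{prop}

\begin{proof}
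By Lemma~\ref{l:indep} we may use the standard potential, whose Jacobian
algebra is gentle~\cite{ABCP}. The ends of arcs at a marked point are
linearly ordered, and arrows join consecutive ends. The non-trivial paths
that are non-zero in $\gL$ correspond to pairs of ends at the same marked
point, the first preceding the second. We adjoin the two ends of the
boundary segment as the first and the last element of this order.

Fix an arc $c$. For an end $p$, let $\sigma(p)$ be the number of ends of
$c$ preceding $p$ minus the number following it. For an arc or boundary
segment $a$, let $\sigma(a)$ be the sum of $\sigma$ over its two ends. If
$a$ is an arc, then $\sigma(a)=(C-C^T)_{ca}$. If $a$ is a boundary segment,
then $\sigma(a)=0$, because its ends are first and last at the \emph{same}
marked point. For consecutive ends $p<p'$ of $a$ and $a'$ we have
$\sigma(p')-\sigma(p)=\delta_{ac}+\delta_{a'c}$.

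Let $k$ be an arc with ends $p$ and $q$. Consider the adjacent triangle in
which a side $a$ precedes $k$ at $p$ and a side $a'$ follows $k$ at $q$.
At its third corner $a'$ precedes $a$. The relations at the three corners
give
\[
\sigma(a)-\sigma(a')=\sigma(p)-\sigma(q)-2\delta_{kc}.
\]
The other adjacent triangle gives the same formula with $p$ and $q$
interchanged. Adding the two, we get $\sum_a\sigma(a)b_{ak}=-4\delta_{kc}$.
Thus $(C^T-C)B=4I$, which is the transpose of $(\ast_4)$.
\end{proof}

For quivers without a reddening sequence we cannot choose the potential,
and we use the next lemma instead. Call two vertices $k,l$ a
\emph{Kronecker pair} if $b_{kl}=2$ and $b_{ak}=b_{la}\ge0$ for all
$a\ne k,l$.

\begin{lemma}\label{l:Kron}
If $k,l$ is a Kronecker pair, then $\Phi_{ka}=\Phi_{la}=0$ for all
$a\ne k,l$.
\end{lemma}

\begin{proof}
Mutating alternately at $k$ and $l$, in both directions, yields
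cluster-tilting objects $T^{m}=\bar T\oplus X_m\oplus X_{m+1}$ for
$m\in\bZ$, with $X_0=T_k$ and $X_1=T_l$. All of them have the same quiver,
with $X_m$ in the role of $T_k$. The exchange triangles are
\[
X_m\to X_{m+1}^2\to X_{m+2}\to\Sigma X_m,\qquad
X_{m+2}\to V\to X_m\to\Sigma X_{m+2},
\]
where $V\in\operatorname{add}\bar T$ does not depend on $m$. For rigid
$Z$, let $u_m(Z)$ be the coefficient of $X_m$ in $\ind_{T^m}Z$. By (I2),
the coefficient of $X_{m+1}$ is $-u_{m-1}(Z)$, and
\begin{equation}\label{e:rec}
u_{m+1}+u_{m-1}=2\min(u_m,0).
\end{equation}

Take $Z=\Sigma^2T_a$ with $a\ne k,l$. By~\eqref{e:xy} we have
$u_m=h(T_a,V)-2h(T_a,X_{m+1})$. The second exchange triangle shows that
$h(T_a,X_{m+1})\le h(T_a,V)$, so the sequence $(u_m)$ is bounded.
By~\eqref{e:rec} the sequence $\min(u_m,0)$ is concave. Being bounded on
$\bZ$, it is constant. If the constant is $0$, then~\eqref{e:rec} gives
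$u_m=0$ for all $m$, as required.

If the constant is negative, sign-coherence gives $u_m(\Sigma^2T_b)\le0$
for all $m$ and all vertices $b$. By~\eqref{e:rec} each of these sequences
is an arithmetic progression, and being non-positive it is constant. Then
rows $k$ and $l$ of $\Phi$ are opposite, which is impossible because
$\Phi$ is invertible.
\end{proof}

For the standard potentials, the next statement follows from Ladkani's
symmetry theorem~\cite{L12}. The first half of the proof uses the idea
that $\Sigma$ acts by changing tags~\cite{BQ}.

\begin{prop}\label{p:closed}
If $Q$ arises from a closed surface, then $(Q,W)$ satisfies $(\ast_0)$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:crit} and Lemma~\ref{l:Phi} it suffices to show that
$\Phi=I$ for one triangulation. Shear coordinates with respect to a tagged
triangulation identify the integral laminations with $\bZ^n$. After a
global change of sign, they transform under flips by the rule (I2)
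\cite[Theorems~13.5 and~13.6]{FT}. So each rigid object $Z$ determines a
lamination $L(Z)$ whose shear coordinates, along any sequence of flips,
are the indices of $Z$.

Suppose that there are at least two punctures. Let $T$ correspond to an
ideal triangulation $\tau$ without self-folded triangles. For $a\in\tau$,
let $L_a^\pm$ be the two curves that follow $a$ and spiral in the same
direction at both ends. Their shear coordinates are $\pm e_a$. Changing
all tags gives a triangulation $\tau^\bowtie$ with respect to which their
coordinates are $\mp e_a$. It is connected to $\tau$ by
flips~\cite[\S7]{FST}; let $T^\bowtie$ be the corresponding object. Since
$L(\Sigma T_a)=L_a^-$, we get $\Sigma T_a\simeq T_a^\bowtie$ from (I1).
Then $\ind_{T^\bowtie}\Sigma^2T_a=-e_a$, so $L(\Sigma^2T_a)=L_a^+$ and
$\Phi e_a=e_a$.

Now suppose that there is one puncture. Choose a triangulation all of
whose arcs are non-separating, such as a fan in the $4g$-gon with opposite
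sides identified. Fix one of its arcs $a$ and put $L=L(\Sigma^2T_a)$.

Let $\gamma$ be a non-separating simple closed curve disjoint from $a$.
Both sides of $\gamma$ can be joined to the puncture without crossing $a$
or $\gamma$. So some triangulation containing $a$ has two arcs
$k,l\ne a$ that triangulate an annulus with core $\gamma$ and one marked
point on each side. These arcs form a Kronecker pair. This triangulation
is reached by flips at arcs other than $a$~\cite[\S3]{FST}, so by
Lemma~\ref{l:Kron} the shear coordinates of $L$ at $k$ and $l$ vanish. The
curve $\gamma$, and every strand that traverses the annulus, contributes to
one of these coordinates. Contributions of disjoint curves do not cancel.
Hence $L$ neither crosses nor contains $\gamma$.

Let $N$ be a regular neighborhood of the loop $a$; it is a once-punctured
annulus. The curves $\gamma$ include both boundary curves of $N$. The
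complement of $N$ is an annulus or has positive genus, so every
non-peripheral simple closed curve in it crosses some $\gamma$. Thus $L$
lies in $N$ and has no closed component. It therefore consists of parallel
spiralling copies of $a$, and $\Phi e_a\in\bZ e_a$. So $\Phi$ is diagonal.
Every vertex has two incoming and two outgoing arrows, so
$v=(1,\dots,1)^T$ satisfies $v^TB=0$. Hence $v^T\Phi=v^T$, and $\Phi=I$.
\end{proof}

\subsection{The exceptional quivers}

Both $X_6$ and $X_7$ have a central vertex $0$, to which blocks
\[
0\xrightarrow{\ \alpha_i\ }k_i
\overset{\beta_i,\ \eps_i}{\rightrightarrows}l_i
\xrightarrow{\ \gamma_i\ }0
\]
are attached. The quiver $X_6$ has two blocks and a further arrow
$j\to0$. The quiver $X_7$ has three blocks.

\begin{prop}\label{p:X}
Every QP on $X_6$ satisfies $(\ast_4)$, and every QP on $X_7$ satisfies
$(\ast_0)$.
\end{prop}

\begin{proof}
For $X_6$ we may, by Lemma~\ref{l:indep}, use the potential
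$\alpha_1\beta_1\gamma_1+\alpha_2\beta_2\gamma_2+z_1z_2$ of~\cite{L11},
where $z_i=\alpha_i\eps_i\gamma_i$. For $\{i,i'\}=\{1,2\}$ its relations
are
\[
\gamma_i\alpha_i=0,\quad \gamma_iz_{i'}\alpha_i=0,\quad
\beta_i\gamma_i=-\eps_i\gamma_iz_{i'},\quad
\alpha_i\beta_i=-z_{i'}\alpha_i\eps_i .
\]
They give $z_i^2=0$ and $z_1z_2=z_2z_1$, and the paths from $0$ to $0$ have
the basis $1,z_1,z_2,z_1z_2$. Each of the cycles $z_1$, $z_2$, $z_1z_2$
has a rotation that vanishes, so the potential is rigid. Listing the paths
between the vertices $j,0,k_1,l_1,k_2,l_2$, we find
\[
C=\left(\begin{smallmatrix}
1&4&2&2&2&2\\0&4&2&2&2&2\\0&2&1&2&1&1\\
0&2&0&1&1&1\\0&2&1&1&1&2\\0&2&1&1&0&1
\end{smallmatrix}\right),\qquad
B=\left(\begin{smallmatrix}
0&1&0&0&0&0\\-1&0&1&-1&1&-1\\0&-1&0&2&0&0\\
0&1&-2&0&0&0\\0&-1&0&0&0&2\\0&1&0&0&-2&0
\end{smallmatrix}\right),
\]
and $B(C^T-C)=4I$.

For $X_7$, each $k_i,l_i$ is a Kronecker pair. By Lemma~\ref{l:Kron}, rows
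$k_i$ and $l_i$ of $\Phi$ vanish outside a diagonal $2\times2$ block
$\phi_i$. The vector $v=2e_0+\sum_i(e_{k_i}+e_{l_i})$ satisfies $v^TB=0$,
hence $v^T\Phi=v^T$. It follows that $\Phi e_0=e_0$, that is,
$\Sigma^2T_0\simeq T_0$. The same holds for the central summand of every
iterated mutation of $T$ whose quiver is $X_7$.

Mutate successively at $0$, $k_1$ and $l_1$. The resulting quiver is again
$X_7$. Its center is $l_1$ and its Kronecker pairs are $(0,k_1)$,
$(l_2,k_3)$ and $(l_3,k_2)$. Let $Z$ be its central summand, so that
$\Sigma^2Z\simeq Z$. As we undo the three mutations, (I2) transforms the
index of $Z$ as follows:
\[
e_{l_1}\mapsto -e_{l_1}+e_{k_1}+e_{k_2}+e_{k_3}
\mapsto e_0-e_{k_1}+e_{k_2}+e_{k_3}
\mapsto -e_0+2e_{k_2}+2e_{k_3}.
\]
For $a\in\{k_2,l_2,k_3,l_3\}$, both $T_0\oplus T_a$ and $Z\oplus T_a$ are
rigid. Hence so are $T_0\oplus\Sigma^2T_a$ and $Z\oplus\Sigma^2T_a$. The
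indices of $T_0$ and $Z$ have opposite signs at the vertex $0$, so
sign-coherence forces $\Phi_{0a}=0$. By the symmetry of the quiver this
holds for all $a\ne0$.

Thus $\Phi$ is block diagonal with blocks $1,\phi_1,\phi_2,\phi_3$. From
$\Phi B\Phi^T=B$ we get $\det\phi_i=1$. From $v^T\Phi=v^T$ we see that $1$
is an eigenvalue of $\phi_i$. Hence $\phi_i+\phi_i^{-1}=2I$, and
$(\ast_0)$ follows from Lemma~\ref{l:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite} and the Corollary]
Theorem~\ref{t:crit} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
immediate. The Cartan determinant is a derived invariant, so
(c)$\Rightarrow$(d).

By~\cite{FeST}, $Q$ has at most two vertices, or arises from a marked
surface, or is mutation equivalent to one of the eleven exceptional
quivers. Therefore Proposition~\ref{p:nec} gives (d)$\Rightarrow$(e).

For (e)$\Rightarrow$(a), Theorem~\ref{t:crit} allows us to work with any
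member of the class. If $Q$ has at most two vertices, then $C^T-C=-B$ and
the claim is clear. The quiver $E_6^{(1,1)}$ is covered by
Theorem~\ref{t:inf}, whose proof below does not use
Theorem~\ref{t:finite}. The other cases are Propositions~\ref{p:Qgb},
\ref{p:closed} and~\ref{p:X}.

The same propositions prove the Corollary, since the quivers of the
square, the pentagon and the once-punctured digon are $A_1$, $A_2$ and
$A_1\sqcup A_1$.
\end{proof}

\section{Quivers}\label{s:quivers}

We now construct the quivers of Theorem~\ref{t:inf} and prove the theorem.
The mutation sequences that we use are those of Zamolodchikov
periodicity; see Keller~\cite{Ke}, and Genz and Koshevoy~\cite{GK} for the
associated maximal green sequences. We include the short computation
because we need the indices along the way.

\subsection{Square products}

Let $\Delta$ and $\Delta'$ be connected bipartite graphs, each colored
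black and white. The vertices of $\Delta\sq\Delta'$ are the pairs $(i,j)$
of a vertex of $\Delta$ and a vertex of $\Delta'$. Such a pair is
\emph{even} if $i$ and $j$ have the same color, and \emph{odd} otherwise.
At each even vertex $(i,j)$ there is an arrow $(i,j)\to(i',j)$ for each
edge between $i$ and $i'$, and an arrow $(i,j')\to(i,j)$ for each edge
between $j$ and $j'$.

Vertices of the same parity are not adjacent. Mutating at all the vertices
of one parity reverses all arrows, because the new composite arrows cancel
in pairs. Starting from time $0$, we pass between time $t$ and time $t+1$
by mutating at the vertices having the parity of $t$. When going forward
in time, the arrows that leave the mutated vertices run along $\Delta$.
When going backward, they run along $\Delta'$.

Let $\Delta$ and $\Delta'$ be as in Theorem~\ref{t:inf}, and let $h=2\ell$
and $h'$ be their Coxeter numbers, with $h'=\infty$ in case (iv). The Weyl
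group of $\Delta$ acts on the lattice with basis $(e_i)$ of fundamental
weights by
\[
s_i(\lambda)=\lambda-\lambda_i\Bigl(2e_i-\sum_{i'}e_{i'}\Bigr),
\]
where the sum runs over the edges between $i$ and $i'$. Let $s_\bullet$
and $s_\circ$ be the products of the reflections of each color. We use the
following standard facts. An alternating product of $m\le h$ factors
$s_\bullet,s_\circ$ is a reduced word. For $m=h$ it is the longest
element, which sends $e_i$ to $-e_{i^*}$ for an involution $i\mapsto i^*$.
This involution is trivial in types $D_{2m}$, $E_7$ and $E_8$. The same
applies to $\Delta'$; in case (iv) its Weyl group is infinite dihedral and
all alternating words are reduced.

Follow the vector $-e_{(i,j)}$ forward in time under the rule (I2),
starting at any time. Suppose that the current vector is supported on
$\Delta\times\{j\}$. Mutations outside $\Delta\times\{j\}$ then leave it
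unchanged. A mutation at $(i',j)$ acts on it by $E_-$, that is, by
$s_{i'}$, provided that its $(i',j)$-coordinate is $\le0$. This proviso
always holds along a reduced word, since $-e_i$ is antidominant. We
conclude by induction:
\begin{itemize}
\item After $m\le h$ forward steps the vector is $-we_i$, placed on
$\Delta\times\{j\}$, where $w$ is an alternating product of $m$ factors in
the Weyl group of $\Delta$.
\item Similarly, after $m\le h'$ backward steps it is $-w'e_j$, placed on
$\{i\}\times\Delta'$, where $w'$ is such a product for $\Delta'$.
\end{itemize}
In particular, $h$ forward steps form a maximal green sequence.
By~\cite{BDP}, this implies that every non-degenerate potential on
$\Delta\sq\Delta'$ is Jacobi-finite.

\subsection{Proof of Theorem~\ref{t:inf}}

Let $T^{(t)}$ be the cluster-tilting object at time $t$, with
$T^{(0)}=T$. The vectors just computed are the indices of
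$\Sigma T^{(t)}_{(i,j)}$. By (I1), we get for all $t$
\begin{equation}\label{e:shift}
\Sigma T^{(t)}_{(i,j)}\simeq T^{(t+h)}_{(i,j)},\qquad
\Sigma T^{(t)}_{(i,j)}\simeq T^{(t-h')}_{(i,j^*)}\quad\text{if }h'<\infty .
\end{equation}

In case (ii) we have $h=2h'$. So
$\Sigma^2T_a\simeq T^{(-h)}_a\simeq\Sigma^{-1}T_a$ for every vertex $a$.
By Lemma~\ref{l:Phi} this means $\Phi=-\Phi^{-1}$, which is $(\ast_2)$.

In the other cases $h\le h'$. By~\eqref{e:shift},
\[
\ind_T\Sigma^2T_a=\ind_{\Sigma^{-1}T}\Sigma T_a=\ind_{T^{(-h)}}\Sigma T_a .
\]
The right-hand side is the result of $h=2\ell$ backward steps. Hence
$\Phi$ is block diagonal, with one block $-c^{\pm\ell}$ for each vertex of
$\Delta$, where $c=s_\bullet s_\circ$ is a Coxeter element of $\Delta'$.
So $(\ast_d)$ is equivalent to
\[
c^\ell+c^{-\ell}=(d-2)I .
\]
In case (i), $c^\ell$ is the longest element $-I$, so $d=0$. In case
(iii), $\ell=5$. The element $c$ is diagonalizable with eigenvalues
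$e^{2\pi\sqrt{-1}\,m/30}$, where $m$ runs over the exponents
$1,7,11,13,17,19,23,29$ of $E_8$. These are all $\pm1$ modulo $6$, so
$c^5+c^{-5}=I$ and $d=3$. In case (iv), $c$ is a $2\times2$ matrix of
determinant $1$ and trace $r^2-2$. Its eigenvalues are $\rho^{\pm2}$, so
$d=2+\rho^{2\ell}+\rho^{-2\ell}$. Theorem~\ref{t:crit} now gives
$(\delta_2)$ and $(\delta_3)$.

It remains to determine the mutation types. In $D_4\sq A_2$, mutate at the
three leaves of one copy of $D_4$ and then at the three leaves of the
other. The result is a double arrow lying on three oriented triangles,
with a pendant arrow at the third vertex of each triangle. Up to
reflections at the pendant vertices, this is $E_6^{(1,1)}$.

In every other case, $\Delta'$ has a vertex $j$ lying on at least two
edges. If $i$ is the branch vertex of $\Delta$, then $(i,j)$ and its
neighbors span a full subquiver which is a star with at least five arrows
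and at least five vertices. It is acyclic and neither Dynkin nor extended
Dynkin, so it has infinite mutation type~\cite{BR}. Hence so does
$\Delta\sq\Delta'$.
\qed

\end{document}
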